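\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Speedups of group extensions by small conjugations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{speedup, cocycle, group extension, Rokhlin tower}

\begin{abstract}
We give a short proof of the theorem of Babichev, Burton and Fieldsteel that an ergodic extension by a locally compact second countable group $G$ can be sped up to become any $G$-extension of an aperiodic transformation, with a transfer function uniformly close to the identity. In place of cutting and stacking we iterate a single conjugation, defined on one Rokhlin tower. The argument also applies to Polish groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be an automorphism of a Lebesgue probability space $(X,\mu)$. As usual, such spaces have no atoms, sets and functions are measurable, and null sets are ignored. If $p:X\to\mathbb{N}=\{1,2,\dots\}$ and the map $T^p:x\mapsto T^{p(x)}x$ is again an automorphism, then $T^p$ is called a \emph{speedup} of $T$. Arnoux, Ornstein and Weiss \cite{AOW} showed that the speedups of an ergodic $T$ include a copy of every aperiodic automorphism. Babichev, Burton and Fieldsteel \cite{BBF} proved the corresponding statement for group extensions, and the purpose of this paper is to give a simpler proof of their theorem.

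To state it, fix a locally compact second countable group $G$, with identity $e$ and left Haar measure $\lambda$. A \emph{cocycle} for $T$ is a function $\sigma:X\times\mathbb{Z}\to G$ satisfying $\sigma(x,m+n)=\sigma(T^nx,m)\sigma(x,n)$. It defines the \emph{$G$-extension} $T_\sigma$, the automorphism of $(X\times G,\mu\times\lambda)$ whose powers are
\[
T_\sigma^n(x,g)=(T^nx,\sigma(x,n)g).
\]
Each speedup $T^p$ lifts to a \emph{relative speedup} $T_\sigma^p:(x,g)\mapsto T_\sigma^{p(x)}(x,g)$. A \emph{$G$-isomorphism} between two $G$-extensions is a conjugacy of the form $(x,g)\mapsto(\phi x,\alpha(x)g)$, where $\phi$ is an isomorphism of the base spaces. The $G$-valued function $\alpha$ is its \emph{transfer function}.

\begin{theorem}[Babichev, Burton and Fieldsteel]\label{main}
Let $T_\sigma$ be an ergodic $G$-extension, and let $T'_{\sigma'}$ be any $G$-extension of an aperiodic automorphism $T'$ of a Lebesgue probability space $(X',\mu')$. For every neighborhood $U$ of $e$ there are a relative speedup $T_\sigma^p$ and a $G$-isomorphism from $T_\sigma^p$ to $T'_{\sigma'}$ whose transfer function lies in $U$ almost everywhere.
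\end{theorem}

For two ergodic extensions by a compact group, the speedup was first constructed by Babichev and Fieldsteel \cite{BF}, with methods descended from Ornstein's isomorphism theorem. Johnson and McClendon \cite{JM} have since treated $\mathbb{Z}^d$-actions. The simplest earlier proof known to us is the one in \cite{BBF}, which follows \cite{AOW}. It builds a nested generating sequence of castles for $T'$, adapted to $\sigma'$, and copies them into $X$. At each stage a partial speedup is extended through the columns of the previous castle, a new partial isomorphism is defined, and the transfer function is corrected twice. The tolerances depend on compact sets that arise during the construction.

We instead place $T'_{\sigma'}$ on $X\times G$ at the outset, and do nothing but conjugate it. On a Rokhlin tower, we replace each step that is not yet a forward jump of $T_\sigma$ by a nearby forward jump. This change is the effect of a conjugation close to the identity (Lemma \ref{conj}). When it is repeated, the conjugating maps converge and the conjugates stabilize over almost every point. The towers used at different stages need not be nested or generating, or related in any way, and the tolerance at stage $k$ is simply $2^{-k}$.

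The ingredients are not new. Lemma \ref{match} is a well-known matching lemma, and is Lemma 2 of \cite{BBF}. From \cite{BBF} we also take the use of columns on which the cocycle is nearly constant, and of a right-invariant metric to sum the changes in the transfer function. The formula that conjugates two maps along a tower is the one behind Halmos's conjugacy lemma \cite{H}. Weakly small conjugations that produce uniformly good approximations appear in \cite{BBM} and \cite[Section 7]{P}, and infinite products of ever smaller conjugations are familiar from intertwining arguments such as \cite{EK}. Our contribution is the observation that these devices make the castle construction unnecessary. Apart from basic measure theory, we use only Rokhlin's lemma and the Birkhoff--Kakutani theorem that $G$ has a compatible right-invariant metric.

\section{Technical preliminaries}

We identify both $X$ and $X'$ with $[0,1]$, carrying Lebesgue measure $\mu$, and we fix the ergodic extension $T_\sigma$. A \emph{$G$-map} is a transformation of $X\times G$ of the form $(x,g)\mapsto(fx,c(x)g)$, where $f$ is an automorphism of $X$ and $c:X\to G$. We denote it by $(f,c)$. Both $G$-extensions and $G$-isomorphisms are $G$-maps, and the $G$-maps form a group, with
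\[
(f,c)(f',c')=(ff',\,(c\circ f')\,c').
\]
We say that an identity holds \emph{over} $A\subset X$ if it holds on $A\times G$. For a $G$-map $S$ we put
\[
D(S)=\{x\in X: S=T_\sigma^n\text{ over }\{x\}\text{ for some }n\in\mathbb{N}\}.
\]
Thus $S$ is a relative speedup of $T_\sigma$ exactly when $D(S)=X$.

We use Rokhlin's lemma in the following form: if $s$ is an aperiodic automorphism of $X$ and $\varepsilon>0$, there are $n\in\mathbb{N}$ and $B\subset X$ such that $B,sB,\dots,s^nB$ are disjoint and $\mu(B\cup\dots\cup s^{n-1}B)>1-\varepsilon$.

The first two lemmas are standard, and are proved here to keep the paper self-contained.

\begin{lemma}\label{match}
Let $A,B\subset X$ have equal measure and let $W\subset G$ be open and non-empty. There is $p:A\to\mathbb{N}$ such that $T^p$ is a measure-preserving bijection from $A$ to $B$ and $\sigma(x,p(x))\in W$ for $x\in A$.
\end{lemma}

\begin{proof}
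For $n=1,2,\dots$ in turn, match each still unmatched $x\in A$ with $T^nx$, and set $p(x)=n$, provided that $T^nx$ is a still unmatched point of $B$ and $\sigma(x,n)\in W$. This matching is injective and preserves measure, so the sets $A_\infty\subset A$ and $B_\infty\subset B$ of points never matched have equal measure. Suppose that this measure is positive.

Choose non-empty open $O,O'\subset G$ with $O'O^{-1}\subset W$, and let $Y=\bigcup_{n\geq1}T_\sigma^n(A_\infty\times O)$. Since $T_\sigma Y\subset Y$, the iterates of $Y\setminus T_\sigma Y$ are disjoint. This set is therefore null, for otherwise splitting it in two would give two disjoint invariant sets of positive measure. So $Y$ is invariant, hence conull, and it meets $B_\infty\times O'$. That is, some $x\in A_\infty$ and $n\geq1$ satisfy $T^nx\in B_\infty$ and $\sigma(x,n)\in O'O^{-1}\subset W$. But then $x$ would have been matched at step $n$.
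\end{proof}

\begin{lemma}\label{limit}
Let automorphisms $\phi_k$ of $X$ converge uniformly to a map $\phi$, and let functions $f_k$ from $X$ to a separable metric space converge almost everywhere to $f$. Then $\phi$ preserves $\mu$, and $f_k\circ\phi_k\to f\circ\phi$ in measure.
\end{lemma}

\begin{proof}
For continuous $u:X\to\mathbb{R}$ we have $\int u\circ\phi\,d\mu=\lim\int u\circ\phi_k\,d\mu=\int u\,d\mu$, so $\phi$ preserves $\mu$. Given $\eta>0$, the theorems of Egorov and Lusin provide a compact set $L$ with $\mu(L)>1-\eta$ on which $f_k\to f$ uniformly and $f$ is uniformly continuous. For large $k$, then, $f_k(\phi_kx)$ is within $\eta$ of $f(\phi x)$ whenever $\phi_kx$ and $\phi x$ both lie in $L$. This happens on a set of measure greater than $1-2\eta$.
\end{proof}

The next lemma is the whole inductive step.

\begin{lemma}\label{conj}
Let $S=(s,c)$ be a $G$-map with $s$ aperiodic. Let $\mathcal{P}$ be a finite partition of $X$, let $V$ be a neighborhood of $e$, and let $\varepsilon>0$. There are a $G$-map $H=(h,a)$ and a set $E$ with $\mu(E)>1-\varepsilon$ such that
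\begin{enumerate}
\item $h$ maps each atom of $\mathcal{P}$ onto itself, and $a$ takes its values in $V$;
\item $E\subset D(HSH^{-1})$, and $HSH^{-1}=S$ over $E\cap D(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $B,sB,\dots,s^nB$ from Rokhlin's lemma, and let $E=B\cup\dots\cup s^{n-1}B$. By continuity of the group operations, each point of $G^n$ lies in an open box $W_0\times\dots\times W_{n-1}$ such that
\begin{equation}\label{box}
(W_{i-1}\cdots W_0)(W_{i-1}\cdots W_0)^{-1}\subset V\qquad(1\leq i\leq n).
\end{equation}
Countably many of these boxes cover $G^n$. We can therefore partition $B$ into countably many sets $C$, each with a box satisfying \eqref{box}, so that $c(s^iC)\subset W_i$ for $0\leq i<n$. After refining this partition, each level $s^iC$, $0\leq i\leq n$, lies in one atom of $\mathcal{P}$ and is either contained in $D(S)$ or disjoint from it.

Define $R$ over each level $s^iC$ with $i<n$ as follows. If $s^iC\subset D(S)$, let $R=S$. Otherwise let $R=T_\sigma^p$, where $p$ is given by Lemma \ref{match} for $s^iC$, $s^{i+1}C$ and $W_i$. In either case $R$, like $S$, acts on the first coordinate by a measure-preserving bijection from $s^iC$ to $s^{i+1}C$, and multiplies the second coordinate on the left by an element of $W_i$. Now put
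\[
H=R^iS^{-i}\quad\text{over }s^iC\qquad(0\leq i\leq n),
\]
and let $H$ be the identity over the complement of the tower. Then $H=(h,a)$ is a $G$-map, $h$ maps every level onto itself, and $a$ takes its values in $V$ by \eqref{box}. This proves (1).

Over $s^iC$ with $i<n$ we have $HS=R^{i+1}S^{-i}=RH$. Since $hE=E$, it follows that $HSH^{-1}=R$ over $E$, and this proves (2).
\end{proof}

\section{The main result}

\begin{proof}[Proof of Theorem \ref{main}]
Let $d$ be a compatible right-invariant metric on $G$, scaled so that the closed unit ball about $e$ is compact and contained in $U^{-1}$. Let $\mathcal{I}_k$ be the partition of $X$ into intervals of length $2^{-k}$.

Starting with $S_0=T'_{\sigma'}$ and $K_0=\mathrm{id}$, we define $G$-maps $K_k=(\phi_k,\alpha_k)$ and $S_k$ by
\[
K_k=H_kK_{k-1},\qquad S_k=H_kS_{k-1}H_k^{-1}=K_kS_0K_k^{-1}.
\]
Here $H_k=(h_k,a_k)$, together with a set $E_k$, is given by Lemma \ref{conj} for $S_{k-1}$, with $\mathcal{P}=\mathcal{I}_k\vee\phi_{k-1}\mathcal{I}_k$, with $V$ the ball of radius $2^{-k}$ about $e$, and with $\varepsilon=2^{-k}$. The lemma applies because the base of $S_{k-1}$ is conjugate to $T'$.

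First, the maps $K_k$ converge. We have $\phi_k=h_k\phi_{k-1}$ and $\alpha_k=(a_k\circ\phi_{k-1})\,\alpha_{k-1}$, so conclusion (1) of the lemma gives, for almost all $x$,
\begin{equation}\label{cauchy}
|\phi_kx-\phi_{k-1}x|\leq2^{-k},\quad
|\phi_k^{-1}x-\phi_{k-1}^{-1}x|\leq2^{-k},\quad
d(\alpha_k(x),\alpha_{k-1}(x))\leq2^{-k}.
\end{equation}
In particular every $\alpha_k$ takes its values in the closed unit ball. Hence $\phi_k$, $\phi_k^{-1}$ and $\alpha_k$ converge uniformly, to limits $\phi$, $\psi$ and $\alpha$, and $\alpha$ takes its values in $U^{-1}$. Lemma \ref{limit}, applied to $\phi_k^{-1}\circ\phi_k$ and to $\phi_k\circ\phi_k^{-1}$, shows that $\phi$ and $\psi$ preserve $\mu$ and are mutually inverse. So $K=(\phi,\alpha)$ is a $G$-map.

Second, the maps $S_k$ stabilize. By conclusion (2), $E_k\subset D(S_k)$ and $S_{k+1}=S_k$ over $E_k\cap E_{k+1}$. By the Borel--Cantelli lemma, almost every $x$ lies in all but finitely many $E_k$. Hence there is $p:X\to\mathbb{N}$ such that, for almost every $x$, we have $S_k(x,e)=T_\sigma^p(x,e)$ for all large $k$.

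Finally, the equation $S_k=K_kS_0K_k^{-1}$ says that
\[
S_k(\phi_kx,e)=\bigl(\phi_kT'x,\ \alpha_k(T'x)\,\sigma'(x,1)\,\alpha_k(x)^{-1}\bigr).
\]
The right side converges almost everywhere, and Lemma \ref{limit} applies to the left side with $f_k=S_k(\,\cdot\,,e)$. In the limit,
\[
T_\sigma^p(\phi x,e)=\bigl(\phi T'x,\ \alpha(T'x)\,\sigma'(x,1)\,\alpha(x)^{-1}\bigr),
\]
which says that $T_\sigma^p=KS_0K^{-1}$. Thus $T^p=\phi T'\phi^{-1}$ is an automorphism, and $K^{-1}$ is a $G$-isomorphism from the relative speedup $T_\sigma^p$ to $T'_{\sigma'}$. Its transfer function $x\mapsto\alpha(\phi^{-1}x)^{-1}$ takes its values in $U$.
\end{proof}

Taking $U=\{e\}$ recovers the discrete case recorded in \cite{BBF}.

\begin{corollary}
If $G$ is discrete, the $G$-isomorphism in Theorem \ref{main} can be chosen to leave the second coordinate unchanged.
\end{corollary}

\section{Extensions by Polish groups}

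The proof above made little use of local compactness, and we close by removing that hypothesis. For a Polish group $G$, define $G$-extensions, relative speedups and $G$-isomorphisms by the same formulas, requiring identities to hold over almost every point of $X$. In the absence of a Haar measure, ergodicity is replaced by the property of $\sigma$ that was used in Lemma \ref{match}.

\begin{theorem}
Let $G$ be a Polish group and $\sigma$ a $G$-valued cocycle for $T$. Suppose that for all $A,B\subset X$ of positive measure and every non-empty open $W\subset G$, there is $n\in\mathbb{N}$ with
\[
\mu\{x\in A: T^nx\in B,\ \sigma(x,n)\in W\}>0.
\]
Then the conclusion of Theorem \ref{main} holds for every $G$-extension $T'_{\sigma'}$ of an aperiodic automorphism.
\end{theorem}

\begin{proof}
The hypothesis forces the sets $A_\infty$ and $B_\infty$ in the proof of Lemma \ref{match} to be null, so that lemma remains true. In Lemma \ref{conj} we may let $\mathcal{P}$ be countable, assign a neighborhood $V_P$ of $e$ to each atom $P$, and require $a(P)\subset V_P$. To do so, first partition $B$ according to the atoms containing $x,sx,\dots,s^nx$, and on each piece use \eqref{box} with $V$ the intersection of the $n+1$ corresponding neighborhoods.

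Now let $d$ be any compatible complete metric on $G$, scaled so that the closed unit ball about $e$ lies in $U^{-1}$. At stage $k$, cover $G$ by countably many open sets $O$, each with a neighborhood $V_O$ of $e$ such that $V_OO$ has diameter at most $2^{-k}$. Refine $\mathcal{I}_k\vee\phi_{k-1}\mathcal{I}_k$ to a countable partition such that $\alpha_{k-1}\circ\phi_{k-1}^{-1}$ maps each atom $P$ into one of the sets $O$, and take $V_P=V_O$. If $\phi_{k-1}x\in P$, then $\alpha_{k-1}(x)$ and $\alpha_k(x)$ both lie in $V_OO$. So \eqref{cauchy} holds, and the rest of the proof is unchanged.
\end{proof}

\end{document}
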